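\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\tens}{\otimes}
\newcommand{\extd}{{\rm d}}
\newcommand{\id}{{\rm id}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\prf}{\noindent{\bf Proof:}\quad}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{Short proofs for the noncommutative Serre spectral sequence
and its homogeneous fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beggs and Brzezi\'nski attached a Serre spectral sequence to a differential
fibration of noncommutative algebras, and showed that certain quantum homogeneous
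spaces are such fibrations. We give short proofs of both results. The spectral
sequence is identified by treating its first page as a differential graded module.
This uses an exactness hypothesis which is implicit in the original argument, and
we show by an example that the theorem is false without it. For homogeneous spaces
we invert the maps in the definition of a fibration by one formula in the coproduct
and the antipode. No braiding is involved, the original `condition K' becomes
unnecessary, and the exactness hypothesis is shown to hold automatically.
\end{abstract}

\section{Introduction}
There are three aims in what follows:

\smallskip\noindent
1) To obtain the Serre spectral sequence of a noncommutative fibration without any
calculation of connections or curvature.

\noindent
2) To prove by a single formula that quantum homogeneous spaces are fibrations.

\noindent
3) To settle which hypotheses these two results need.

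\smallskip
In \cite{BB} Beggs and Brzezi\'nski defined what it means for an algebra map
$B\to X$ to be a differential fibration, and stated two principal theorems. The
first \cite[Theorem~5.4]{BB} gives a spectral sequence which starts from the
cohomology of $B$, with coefficients in the cohomology of the fibre, and converges
to the de Rham cohomology of $X$. The second \cite[Theorem~10.5]{BB} says that the
inclusion of a quantum homogeneous space in its Hopf algebra is a differential
fibration, under suitable conditions.

The first theorem cannot be proved exactly as printed, as Section~\ref{secex}
gives a counterexample. The proof in \cite{BB} takes for granted that
$\Omega^pB\tens_B-$ commutes with the cohomology of the fibre. The later versions
by Beggs and Masmali \cite{BMas} and by Beggs and Blake \cite{BBl} ensure this by
assuming that each $\Omega^pB$ is flat (see also \cite[Chapter~4]{QRG}). We assume
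only the commutation itself (Theorem~\ref{serre}). In \cite{BB,BMas,BBl} the
connection on the cohomology of the fibre is written out on representatives, and
its curvature is then calculated. These steps disappear once the first page is
viewed as a differential graded module over the forms on the base. The idea is not
new in commutative geometry: it is how Katz and Oda \cite{KO} constructed the
Gauss--Manin connection.

The larger simplification concerns the second theorem, which we prove in full and
with fewer hypotheses (Theorem~\ref{homog}). Its proof in \cite{BB} occupies most
of two sections. It uses a `condition K' to describe the forms on the base in all
degrees, then a descent theorem for Hopf modules, and finally a factorisation of
the exterior algebra found from the Woronowicz braiding. We replace all of this by
Lemmas~\ref{summand} and \ref{formula}. Neither needs condition K, a calculus on
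the quantum subgroup, or a presentation of the higher forms. We also show that the
forms on the base are projective, so that the spectral sequence really does apply
to these spaces. Criteria for other principal bundles to be fibrations can be found
in \cite[Chapter~5]{QRG} and \cite{SW}.

The formula in Lemma~\ref{formula} combines two familiar devices. One is the
inverse of the canonical map of a homogeneous space, as used by Takeuchi \cite{Tak}
and Schneider \cite{Sch}; for Hopf--Galois theory at the level of forms see
\cite{Dur,DLW}. The other is the use of one graded component of a coproduct to undo
a product, which goes back to Milnor and Moore \cite{MM}. Averaging with the
integral is used here as it is in \cite{BB}. The only results assumed without proof
are the spectral sequence of a filtered complex, the fundamental theorem of Hopf
modules and the dual Maschke theorem.

We work over a field $k$, with unital algebras and with Hopf algebras whose
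antipodes are bijective. Sums are implicit in Sweedler's notation. Numbered
references to \cite{BB} are to the arXiv version.

\section{Fibrations and their spectral sequences}
In this section we recall the definitions from \cite{BB}, and then identify the
second page of the spectral sequence.

A {\em differential calculus} on an algebra $A$ is a differential graded algebra
$(\Omega^*A,\extd)$ with $\Omega^0A=A$ which is generated by $A$ and $\extd A$ (the
density condition). Its cohomology is $H^*_{dR}(A)$. An algebra map $\iota$ is
{\em differentiable} if it extends to a map $\iota_*$ of differential graded
algebras. A {\em connection} on a left $A$-module $V$ is a linear map
$\nabla:V\to\Omega^1A\tens_AV$ with $\nabla(a.v)=\extd a\tens v+a.\nabla v$. It
extends to $\Omega^pA\tens_AV$ by
\[
\nabla^{[p]}(\omega\tens v)\,=\,\extd\omega\tens v+(-1)^p\,\omega\wedge\nabla v\ .
\]
It is {\em flat} if $\nabla^{[1]}\nabla=0$, and then $H^*(A;V,\nabla)$ denotes the
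cohomology of the resulting complex.

\subsection{The filtration by forms from the base}
Let $\iota:B\to X$ be differentiable. For $\omega\in\Omega^*B$ and
$\xi\in\Omega^*X$ we shorten $\iota_*\omega\wedge\xi$ to $\omega\wedge\xi$. The
subspaces $F^p=\Omega^pB\wedge\Omega^*X$ decrease with $p$ by density, and so are
preserved by $\extd$ by the Leibniz rule. Also $F^0=\Omega^*X$, and $F^p$ vanishes
in degrees below $p$.

\begin{defin}[\cite{BB}]
Let $\Xi_p^qX$ be the part of $F^p/F^{p+1}$ of degree $p+q$, with quotient map
$[~]_p$ and the differential induced by $\extd$. The map $\iota$ is a
{\em differential fibration} if
\[
\Theta_p:\Omega^pB\tens_B\Xi_0^qX\to\Xi_p^qX\ ,\qquad
\omega\tens[\xi]_0\mapsto[\omega\wedge\xi]_p
\]
is bijective for all $p,q\ge0$. (It is always surjective.)
\end{defin}

As for any bounded filtration of a complex \cite[Theorem~2.6]{McC}, there is a
spectral sequence converging to $H^*_{dR}(X)$ with $E_1^{p,q}=H^q(\Xi_p^*X)$. An
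element of $E_1^{p,q}$ is the class $\<\xi\>_p$ of a $(p+q)$-form $\xi\in F^p$ with
$\extd\xi\in F^{p+1}$. The first differential is
$\extd_1\<\xi\>_p=\<\extd\xi\>_{p+1}$, and its cohomology is $E_2$.

\subsection{The first page as a module}

\begin{lemma}\label{module}
For $\omega\in\Omega^jB$ put $\omega.\<\xi\>_p=\<\omega\wedge\xi\>_{p+j}$. This
makes each row $E_1^{*,q}$ a graded left $\Omega^*B$-module, and
\begin{equation}\label{leib}
\extd_1(\omega.e)\,=\,\extd\omega.e+(-1)^j\,\omega.\extd_1e\ .
\end{equation}
\end{lemma}
\prf Left multiplication by $\omega$ takes $F^p$ into $F^{p+j}$ for every $p$, and
so induces a map $\Xi_p^*X\to\Xi_{p+j}^*X$. For $\xi\in F^p$, the first term on the
right of
\[
\extd(\omega\wedge\xi)\,=\,\extd\omega\wedge\xi+(-1)^j\,\omega\wedge\extd\xi
\]
lies in $F^{p+j+1}$. The induced map therefore commutes with $\extd$ up to the sign
$(-1)^j$, and passes to cohomology. If $\extd\xi\in F^{p+1}$, applying
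$\<~\>_{p+j+1}$ to the same equation gives (\ref{leib}).\quad$\square$

\medskip
The proof also shows that $\Xi_0^*X$ is a complex of left $B$-modules, and that
$\Theta_p$ takes $(-1)^p\,\id\tens\extd$ to $\extd$. There are canonical maps
\begin{equation}\label{kappa}
\kappa^{p,q}:\Omega^pB\tens_BH^q(\Xi_0^*X)\to H^q(\Omega^pB\tens_B\Xi_0^*X)\ ,
\end{equation}
sending $\omega\tens\<\xi\>_0$ to the class of $\omega\tens[\xi]_0$. They are
bijective if $\Omega^pB$ is a flat right $B$-module, because an exact functor
commutes with cohomology.

\begin{theorem}\label{serre}
Let $\iota:B\to X$ be a differential fibration for which the maps $\kappa^{p,q}$
are bijective. Then $\extd_1$ defines a flat connection $\nabla$ on each
$H^q(\Xi_0^*X)$, and the spectral sequence converging to $H^*_{dR}(X)$ has
\[
E_2^{p,q}\,\cong\,H^p(B;H^q(\Xi_0^*X),\nabla)\ .
\]
\end{theorem}
\prf Put $V=E_1^{0,q}=H^q(\Xi_0^*X)$. The action
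$\mu_p:\Omega^pB\tens_BV\to E_1^{p,q}$ is $\kappa^{p,q}$ followed by the map which
$\Theta_p$ induces on cohomology, so it is bijective. Define
$\nabla=\mu_1^{-1}\extd_1:V\to\Omega^1B\tens_BV$. For $j=0$, equation (\ref{leib})
says that $\nabla$ is a connection. For $j=p$ it says that
$\extd_1\mu_p=\mu_{p+1}\nabla^{[p]}$. Thus $\mu$ identifies
$(\Omega^*B\tens_BV,\nabla^{[*]})$ with the complex $(E_1^{*,q},\extd_1)$. Hence
$\nabla$ is flat, and its cohomology is $E_2^{*,q}$.\quad$\square$

\begin{remark}
If $[\extd\xi]_1=\Theta_1(\sum_i\omega_i\tens[\xi_i]_0)$ with each $[\xi_i]_0$ a
cocycle, then $\nabla\<\xi\>_0=\sum_i\omega_i\tens\<\xi_i\>_0$. So $\nabla$ is the
connection of \cite[Proposition~4.4]{BB}. Note also that $\Omega^*X$ has been used
only as a differential graded left $\Omega^*B$-module. The same proof therefore
applies to any such module in non-negative degrees for which the maps $\Theta$ and
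$\kappa$ are bijective, and in particular to the complexes with coefficients in
\cite{BMas,BBl}.
\end{remark}

\section{Forms on a homogeneous space}\label{secforms}
In this section and the next, $\pi:X\to H$ is a surjective map of Hopf algebras,
$\rho=(\id\tens\pi)\Delta$, and
\[
B\,=\,X^{{\rm co}H}\,=\,\{b\in X:\rho(b)=b\tens1\}\ .
\]
We give $X$ a {\em bicovariant} calculus. As in \cite[Section~9]{BB}, this means
that the coproduct is differentiable, i.e.\ it extends to a map
$\Delta_*:\Omega^*X\to\Omega^*X\tens\Omega^*X$ into the graded tensor product. The
exterior algebras of Woronowicz \cite{Wor} have this property \cite{Brz}. The
calculus $\Omega^*B$ is the subalgebra of $\Omega^*X$ generated by $B$ and
$\extd B$.

\subsection{Coactions on forms}
Maps of differential graded algebras out of $\Omega^*X$ are determined by their
values on $X$. It follows that $\Delta_*$ is coassociative, with counit $\epsilon$
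extended by zero. For $\eta\in\Omega^nX$, write
\[
\lambda(\eta)=\eta_{[-1]}\tens\eta_{[0]}\in X\tens\Omega^nX
\qquad\mbox{and}\qquad
\eta_{[0]}\tens\eta_{[1]}\in\Omega^nX\tens X
\]
for the two extreme components of $\Delta_*\eta$. These are commuting left and
right $X$-coactions, compatible with $\wedge$ and $\extd$. We extend $\rho$ to
forms by $\rho(\eta)=\eta_{[0]}\tens\pi(\eta_{[1]})$.

For $b\in B$ we have $(\id\tens\rho)\Delta b=(\Delta\tens\id)\rho(b)=\Delta
b\tens1$, so $\Delta B\subset X\tens B$. As $B$ and $\extd B$ generate $\Omega^*B$,
we get
\begin{equation}\label{coideal}
\Delta_*(\Omega^*B)\subset\Omega^*X\tens\Omega^*B\ ,\qquad
\rho(\omega)=\omega\tens1\quad(\omega\in\Omega^*B)\ .
\end{equation}

We use the fundamental theorem of Hopf modules \cite[Theorem~1.9.4]{Mon}, applied
to $X$ with the opposite coproduct, in the following form. If $N\subset\Omega^nX$
is a right $X$-submodule with $\lambda(N)\subset X\tens N$, and
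$L(N)=\{\eta\in N:\lambda(\eta)=1\tens\eta\}$ is its left invariant part, then
multiplication is an isomorphism
\begin{equation}\label{fund}
L(N)\tens X\,\cong\,N\ .
\end{equation}

\subsection{The base forms as a direct summand}
A {\em normalised left integral} on $H$ is a linear map $\int:H\to k$ with
$h_{(1)}\int h_{(2)}=1_H\int h$ and $\int1_H=1$. Given one, put
$P=(\id\tens\int)\rho:\Omega^*X\to\Omega^*X$. The two conditions on $\int$ show
that $P(X)\subset B$ and that $P$ fixes all $H$-invariant forms. By
(\ref{coideal}), $P$ is a map of $\Omega^*B$-bimodules. In particular
\begin{equation}\label{average}
P(\Omega^mB.X)\,=\,\Omega^mB\ .
\end{equation}

\begin{lemma}\label{summand}
If $H$ has a normalised left integral, there is a right $B$-module map
$r_m:\Omega^mX\to\Omega^mB$ which is the identity on $\Omega^mB$.
\end{lemma}
\prf By (\ref{coideal}), the isomorphism (\ref{fund}) applies to $N=\Omega^mB.X$ as
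well as to $\Omega^mX$. Choose a linear projection of $L(\Omega^mX)$ onto $L(N)$.
Tensoring it with $X$ gives a right $X$-module projection $\phi$ of $\Omega^mX$
onto $N$. By (\ref{average}) we can take $r_m=P\phi$.\quad$\square$

\section{The fibration over a homogeneous space}
Keeping the notation of Section~\ref{secforms}, we show that the inclusion
$B\to X$ is a fibration, and then that Theorem~\ref{serre} applies to it.

\subsection{Inverting the maps $\Theta_m$}
Fix $m,n\ge0$ and write $\Delta_*^2=(\Delta_*\tens\id)\Delta_*$. For
$\eta\in\Omega^{m+n}X$, let $\eta'\tens\eta''\tens\eta'''$ (summation implicit) be
the component of $\Delta_*^2\eta$ in $\Omega^mX\tens X\tens\Omega^nX$. Define a
linear map
\begin{equation}\label{T}
T:\Omega^{m+n}X\to\Omega^mX\tens_B\Xi_0^nX\ ,\qquad
T(\eta)\,=\,\eta'\,S(\eta'')\tens_B[\eta''']_0\ .
\end{equation}

\begin{lemma}\label{formula}
Let $\omega\in\Omega^pB$ and $\xi\in\Omega^{m+n-p}X$. Then $T(\omega\wedge\xi)=0$
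if $p>m$, and $T(\omega\wedge\xi)=\omega\tens_B[\xi]_0$ if $p=m$.
\end{lemma}
\prf We have $\Delta_*^2(\omega\wedge\xi)=\Delta_*^2\omega\wedge\Delta_*^2\xi$, and
the third factor of $\Delta_*^2\omega$ lies in $\Omega^*B$ by (\ref{coideal}).
Terms of $\Delta_*^2\omega$ whose second factor has positive degree do not
contribute to (\ref{T}). Neither do those whose third factor has positive degree,
as they give $\eta'''\in F^1$. This leaves only
\[
\omega_{[0]}\tens\omega_{[1]}\tens\omega_{[2]}\,\in\,\Omega^pX\tens X\tens B\ .
\]
If $p>m$ the degree of its first factor is too large, and we get zero. If $p=m$ it
must be multiplied by the component
$\xi_{[-2]}\tens\xi_{[-1]}\tens\xi_{[0]}\in X\tens X\tens\Omega^nX$ of
$\Delta_*^2\xi$. No signs arise, and since $\omega_{[2]}\in B$,
\begin{align*}
T(\omega\wedge\xi)
&=\omega_{[0]}\,\xi_{[-2]}\,S(\xi_{[-1]})\,S(\omega_{[1]})
   \tens_B\omega_{[2]}.[\xi_{[0]}]_0\\
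&=\omega_{[0]}\,S(\omega_{[1]})\,\omega_{[2]}\tens_B[\xi]_0
 \,=\,\omega\tens_B[\xi]_0\ .\quad\square
\end{align*}

\begin{theorem}\label{homog}
Let $\pi:X\to H$ be a surjective Hopf algebra map, where $X$ has a bicovariant
calculus and $H$ has a normalised left integral. Then the inclusion
$B=X^{{\rm co}H}\to X$ is a differential fibration, with
\[
\Theta_m^{-1}[\eta]_m\,=\,(r_m\tens\id)\,T(\eta)\ .
\]
\end{theorem}
\prf By the case $p>m$ of Lemma~\ref{formula}, the right hand side is well defined
on $\Xi_m^nX$. By the case $p=m$ and Lemma~\ref{summand}, it is a left inverse of
$\Theta_m$. As $\Theta_m$ is surjective, it is the inverse.\quad$\square$

\subsection{The spectral sequence of a homogeneous space}
The next lemma is well known (cf.\ \cite{Sch}), and the splitting in its proof is
the usual strong connection on a homogeneous space (cf.\ \cite{HM}). We include it
for completeness.

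\begin{lemma}\label{proj}
If $H$ has a normalised left integral, then $X$ is a projective right $B$-module.
\end{lemma}
\prf Write $\bar x=\pi(x)$. By the dual Maschke theorem \cite[Theorem~2.4.6]{Mon},
$H$ is cosemisimple, so every surjection of $H$-comodules splits. Hence $\pi$ has a
section $\psi:H\to X$ with
$(\pi\tens\id)\Delta\psi(h)=h_{(1)}\tens\psi(h_{(2)})$. Define
$t:X\to X\tens X$ by
\[
t(x)\,=\,\psi(\bar x_{(2)})_{(2)}\tens
S^{-1}\big(\psi(\bar x_{(2)})_{(1)}\big)\,x_{(1)}\ .
\]
Multiplying the two factors returns $x$, because $\epsilon\psi=\epsilon$. Also
$t(xb)=t(x)\,b$ for $b\in B$, because $\rho(xb)=x_{(1)}b\tens\bar x_{(2)}$. Finally
the colinearity of $\psi$ gives
\[
(\id\tens\rho)t(x)\,=\,\psi(\bar x_{(4)})_{(2)}\tens
S^{-1}\big(\psi(\bar x_{(4)})_{(1)}\big)\,x_{(1)}\tens
S^{-1}(\bar x_{(3)})\,\bar x_{(2)}\,=\,t(x)\tens1\ .
\]
So $t$ embeds $X$ as a direct summand of the free right $B$-module
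$X\tens B$.\quad$\square$

\begin{cor}
Under the conditions of Theorem~\ref{homog}, every $\Omega^pB$ is a projective
right $B$-module, and there is a spectral sequence converging to $H^*_{dR}(X)$ with
$E_2^{p,q}\cong H^p(B;H^q(\Xi_0^*X),\nabla)$.
\end{cor}
\prf By Lemma~\ref{summand}, $\Omega^pB$ is a direct summand of $\Omega^pX$, which
is a free right $X$-module by (\ref{fund}). So it is projective by
Lemma~\ref{proj}, and Theorem~\ref{serre} applies.\quad$\square$

\subsection{What condition K adds}
In \cite{BB} it is also assumed that $H$ has a bicovariant calculus for which $\pi$
is differentiable, and that the space
$\cK=\{\eta\in L(\Omega^1X):\pi_*\eta=0\}$ satisfies $\cK\subset\extd B.X$. This
inclusion is {\em condition K}. The statement of \cite[Theorem~10.5]{BB} includes
the description of $\Omega^*B$ which it gives \cite[Theorem~9.11]{BB}, so we prove
this too. Write $\cK^{\wedge n}\subset L(\Omega^nX)$ for the span of the $n$-fold
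products of elements of $\cK$.

\begin{propos}\label{condK}
If condition K holds and $H$ has a normalised left integral, then (\ref{fund})
identifies $\Omega^nB$ with $(\cK^{\wedge n}\tens X)^{{\rm co}H}$.
\end{propos}
\prf Let $N$ be the kernel of
$(\id\tens\pi_*)\lambda:\Omega^1X\to X\tens\Omega^1H$. It is an $X$-subbimodule and
a left subcomodule with $L(N)=\cK$, so $N=\cK.X$ by (\ref{fund}). It contains
$\extd B$, since $b_{(1)}\tens\extd\pi(b_{(2)})=b\tens\extd1=0$ for $b\in B$. By
condition K,
\[
N\,=\,\cK.X\,\subset\,\extd B.X\,\subset\,\Omega^1B.X\,\subset\,N\ ,
\]
so these spaces are all equal. As $X.N\subset N$, we can move factors from $X$ to
the right in a product, and so $\cK^{\wedge n}.X=N^{\wedge n}=\Omega^nB.X$ for
$n\ge1$. By (\ref{average}), the $H$-invariant part of this is $\Omega^nB$. Lastly
$\cK=L(\Omega^1X)\cap\extd B.X$ is preserved by $\rho$, and $\rho$ is
multiplicative, so the coaction on $\cK^{\wedge n}\tens X$ is the tensor
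coaction.\quad$\square$

\begin{remark}
Theorem~\ref{homog} is strictly more general than \cite[Theorem~10.5]{BB}. Suppose
that $k\ne B\ne X$, and take the universal calculus on $X$, which is bicovariant.
Then $\Omega^1X/\extd B.X\cong(X/B)\tens X$ by $\extd x.y\mapsto[x]\tens y$. For
$x\notin B$ and $b\in B\setminus k$, the form $x\,\extd b$ maps to
$[xb]\tens1-[x]\tens b\ne0$. So $\extd B.X$ is not a subbimodule, and by the last
proof condition K fails for every calculus on $H$.
\end{remark}

\section{Example: A fibration with no Serre spectral sequence}\label{secex}
In this section we show that the hypothesis on the maps (\ref{kappa}) cannot be
omitted from Theorem~\ref{serre}. The field $k$ is arbitrary.

\subsection{The calculi}
Let $D$ be the calculus on $k[s]/(s^2)$ with basis $1,s,\extd s$, in which all
products of two elements of $\{s,\extd s\}$ vanish. Give $Y=k[u,x]/(x^3)$ the
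calculus in which $u$ is central, $\extd u=0$, $\Omega^nY=0$ for $n\ge2$, and
$\Omega^1Y$ is the free $k[u]$-module on $\extd x$ and $x\,\extd x$, with
\[
\extd x.x\,=\,(u-1)\,x\,\extd x\ ,\qquad x^2\,\extd x\,=\,0\ .
\]
Then $\extd(x^2)=u\,x\,\extd x$. Hence $H^0_{dR}(Y)=k[u]$, and $H^1_{dR}(Y)$ is
one-dimensional, spanned by the class $h$ of $x\,\extd x$, with $u\,h=0$. Now
impose the relation $u\,\extd s=0$ on the tensor product calculi, i.e.\ put
\[
\Omega^*B\,=\,\frac{D\tens k[u]}{\extd s\tens u\,k[u]}\ \subset\
\Omega^*X\,=\,\frac{D\tens\Omega^*Y}{\extd s\tens u\,\Omega^*Y}\ .
\]
These are calculi on $B=k[u,s]/(s^2)$ and $X=Y[s]/(s^2)$. We have
$\Omega^1B=k\,\extd s\cong B/(s,u)$ and $\Omega^pB=0$ for $p\ge2$, while
\[
\Xi_0^*X\,=\,\Omega^*Y\oplus s\,\Omega^*Y\ ,\qquad
F^1\,=\,\extd s\tens(\Omega^*Y/u\,\Omega^*Y)\ ,\qquad F^2\,=\,0\ .
\]
So every $\Theta_p$ is bijective, and $B\to X$ is a differential fibration. However
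$\kappa^{1,0}$ is not surjective, as it misses the cocycle $\extd s\tens x^2$.

\subsection{Counting dimensions}
The cohomology of the fibre is $H^0(\Xi_0^*X)=B$ and
$H^1(\Xi_0^*X)=k\,h\oplus k\,sh$. Both modules do have flat connections, with
$\nabla1=0$ and $\nabla h=0$, and these are the ones given by the formula in
\cite{BB}.

\begin{propos}
Whichever connections are chosen on the modules $H^q(\Xi_0^*X)$, no first quadrant
spectral sequence with $E_2^{p,q}\cong H^p(B;H^q(\Xi_0^*X),\nabla)$ converges to
$H^*_{dR}(X)$.
\end{propos}
\prf Since $s\,\Omega^1B=0$, any connection satisfies
$\nabla(s.v)=\extd s\tens v$, and so is surjective. Thus $E_2^{1,0}=0$, and
$E_2^{0,1}$ is the kernel of a surjection
$k\,h\oplus k\,sh\to k\,(\extd s\tens h)$. Convergence would therefore force
$\dim H^1_{dR}(X)\le1$.

On the other hand $x\,\extd x$ and $s\,u\,x\,\extd x$ are closed in $\Omega^*X$.
Suppose that, for some $\alpha,\beta\in k$ and $y,z\in Y$,
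\[
\alpha\,x\,\extd x+\beta\,s\,u\,x\,\extd x\,=\,\extd(y+sz)
\,=\,\extd y+s\,\extd z+\extd s.z\ .
\]
Then $\extd y=\alpha\,x\,\extd x$, so $\alpha=0$. Also $\extd s.z=0$, so $z=uw$ for
some $w\in Y$. Cancelling $u$ in $\extd z=\beta\,u\,x\,\extd x$ gives
$\extd w=\beta\,x\,\extd x$, so $\beta=0$. Hence
$\dim H^1_{dR}(X)\ge2$.\quad$\square$

\end{document}
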